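\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\E{\mathcal{E}}
\newcommand\ED{\tilde{\mathcal E}}
\newcommand\X{\mathcal{X}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Rr{\mathcal{R}}
\newcommand\Uu{\mathcal{U}}
\newcommand\Sym{\mathcal{G}}
\newcommand\p{\partial}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\begin{document}

\title[Minimal generators for Kundt invariants]{Minimal generators for the differential invariants of Kundt spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension $n\ge3$ the rational differential invariants of general, and of degenerate, Kundt spacetimes are generated by one invariant of order one and two invariant derivations of order two. The generators are explicit, and none of these numbers can be lowered. We also show that the invariants up to any given order form a purely transcendental field, and that one invariant and two derivations suffice for every irreducible subclass with $n$ horizontally independent invariants.
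\end{abstract}

\maketitle

\section{Introduction}

Local isometry of Lorentzian metrics can be tested with polynomial curvature invariants, with the Cartan--Karlhede algorithm \cite{Kar}, or with rational differential invariants on jets of metrics. The first test fails for degenerate Kundt spacetimes \cite{CHP,CHPP}, which makes the other two important for the Kundt class. By the global Lie--Tresse theorem \cite{KL}, all rational differential invariants are obtained from finitely many of them by finitely many invariant derivations. That theorem does not say how few generators are needed, or of what order.

Generators for general and degenerate Kundt spacetimes were found by Kruglikov and Schneider \cite{KS}, following the treatment of Kundt waves in \cite{KMS}. In arbitrary dimension $n$ they use $n$ derivations of order three, the components of the metric in this frame, and either $n$ further invariants or the structure functions of the frame. For $n=3$ they reduce this to three invariants and three derivations of order two. For $n=4$ their frame has order two in the general case and order three in the degenerate case. They also count the invariants, and show that there is exactly one independent invariant $I$ of order one.

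We determine the smallest possible generating set. The following hold for every $n\ge3$, for both general and degenerate Kundt spacetimes.

\begin{description}
\item[Generators] The field of rational differential invariants is generated by $I$ and two explicit derivations of order two (Theorems \ref{Tgen} and \ref{Tdeg}). In the general case these are the gradient of $I$ and the derivative along the Kundt congruence with respect to $I$.
\item[Optimality] One derivation does not suffice with any finite number of invariants. There is no nonzero invariant derivation of order less than two, and no nonconstant invariant of order zero (Theorem \ref{Tlow}).
\item[Rationality] The field of invariants of order $\le k$ is purely transcendental over $\R$. For $k\geq2$ it has free generators that separate all orbits over an explicit open set of $2$-jets (Theorem \ref{Tnf}).
\item[Subclasses] Every irreducible invariant subclass, however special, that has $n$ horizontally independent invariants is again generated by one invariant and two derivations (Theorem \ref{Tsub}).
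\end{description}

The first statement is specific to Kundt geometry. It is false for the class of all Lorentzian metrics in every dimension $n\ge4$ (Proposition \ref{Pall}).

Generation by a single invariant is known for surfaces in several Klein geometries through the commutator trick of Olver \cite{O,HO}, which we also use. Those results employ a full frame of derivations. Our two derivations for the general class appear, up to a constant factor, as the first two members of the frames proposed for $n=3,4$ in \cite[\S4.3]{KS}. What is new is that nothing has to be added to them, in any dimension. A rational frame built from a cyclic vector was used for Carrollian structures in \cite{KSS}, and ours is of a similar kind. Our normal form is a cross-section in the sense of moving frames \cite{OP}. Cross-sections usually meet an orbit several times and so produce radicals \cite{Kr2}, while ours meets each orbit at most once.

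Section \ref{S2} fixes the notation and gives a criterion for generation. Section \ref{S3} contains the invariant frame, the normal form and the lower bounds. The generators are found in Section \ref{S4}. The appendix exhibits classes for which one invariant and two derivations are not enough. No computer algebra is used.

\section{Setup: Jets and Fields of Invariants}\label{S2}

\subsection{Kundt spacetimes}

A Kundt spacetime is a Lorentzian manifold with a null line field $\lambda$ whose integral curves are geodesics without expansion, shear or twist. Put $m=n-2\geq1$. There are local coordinates $(u,x^1,\dots,x^m,v)$ in which \cite{Ku,CHPP}
\begin{equation}\label{Kundt}
g=2\,du\,(dv+H\,du+W_i\,dx^i)+h_{ij}\,dx^idx^j,\qquad (h_{ij})_v=0,
\end{equation}
with $\lambda=\langle\p_v\rangle$ and $\lambda^\perp=\ker du$. The form used in \cite{KS} is obtained by doubling $v,H,W_i$. The inverse metric is
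\begin{equation}\label{inv}
g^{-1}=2\,\p_u\p_v-2H\,\p_v^2+h^{ij}(\p_{x^i}-W_i\p_v)(\p_{x^j}-W_j\p_v).
\end{equation}
The spacetime is \emph{degenerate} if $(W_i)_{vv}=0$ and $H_{vvv}=0$.

Such coordinates are characterized by three conditions: $u$ is a first integral of $\lambda^\perp$, the $x^i$ are first integrals of $\lambda$, and $(\op{grad}u)(v)=1$. They are related by the pseudogroup \cite[Theorem 1]{KS}
\[
\Sym:\quad(u,x,v)\mapsto\Bigl(C(u),\,A(u,x),\,\frac v{C'(u)}+B(u,x)\Bigr),
\]
whose Lie algebra consists of the fields
\begin{equation}\label{xi}
\xi=c(u)\p_u+a^i(u,x)\p_{x^i}+\bigl(b(u,x)-c'(u)v\bigr)\p_v.
\end{equation}

\subsection{Differential invariants}

Let $\E^k$ and $\ED^k$ be the spaces of $k$-jets of general and of degenerate metrics \eqref{Kundt}. The $(k+1)$-jets of elements of $\Sym$ fixing the origin form an algebraic group $\Gamma^k$ with Zariski dense real points. It acts algebraically on the fiber over the origin.

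A \emph{class} $\X$ is a subequation of $\E$ given by a prime ideal in the ring generated by the jet variables and $1/\det h$, stable under the total derivatives $D_u,D_i,D_v$ and the groups $\Gamma^k$. The main examples are $\E$ and $\ED$.

Let $\Rr$ be the field of rational functions of $u,x,v$ and the jet variables on $\X$. Let $\F\subset\Rr$ be the subfield of $\Sym$-invariants, and $\F_k$ that of invariants of order $\le k$. Since $\Sym$ contains the translations, invariants do not depend explicitly on $u,x,v$. The domain of definition of an invariant is stable under $\Gamma^k$.

By a \emph{derivation} we mean an $\Rr$-linear combination of total derivatives, and its \emph{order} is that of its coefficients. All tensors are horizontal, and $d$ is the horizontal differential. Invariants $I_1,\dots,I_p$ and invariant derivations $\nabla_1,\dots,\nabla_q$ \emph{generate} the subfield
\[
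\R\bigl(\nabla_{b_1}\cdots\nabla_{b_l}I_a:\ l\ge0\bigr)\subset\F .
\]
Structure functions of the derivations are not included unless they can be obtained in this way.

Elements $z_1,\dots,z_n$ are \emph{horizontally independent} if $dz_1\wedge\dots\wedge dz_n\ne0$. The dual derivations $\p_{z_i}$, called Tresse derivatives, commute.

The derivations preserving a subfield $\B\subset\F$ form a Lie algebra and a vector space over $\B$. Call $\B\supset\R$ \emph{closed} if it contains horizontally independent $z_1,\dots,z_n$ and is preserved by $n$ linearly independent derivations $\nabla_j$. Inverting the matrix $(\nabla_jz_i)$ shows that the $\p_{z_i}$ then preserve $\B$, and that they are a basis over $\B$ of all derivations preserving $\B$. In particular, any frame preserving a closed field has its structure functions in that field. This is the commutator trick.

\subsection{A criterion for generation}

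The next lemma is a precise form of the principle of using invariants as coordinates \cite{LY}, \cite[\S4.1]{KS}.

\begin{lemma}\label{Lrec}
Let $\X$ be any class and let $\B\subset\F$ be closed. Suppose that $\B$ contains all $g^{-1}(dz_i,dz_j)$ and is preserved by a nonzero derivation $\ell$ tangent to $\lambda$. Then $\B=\F$.
\end{lemma}

\begin{proof}
Let $\theta$ be the generic point of the fiber of $\X$ over the origin. It is the formal metric whose derivatives at the origin are the jet variables, regarded as elements of $\Rr$. Evaluating an invariant $f$ on this metric gives a formal series $\hat f$ with constant term $f$. The series $\zeta_i=\hat z_i-z_i$ are formal coordinates, and $\hat f=\sum_\sigma(\p_z^\sigma f)\,\zeta^\sigma/\sigma!$. Hence the components of $g$ and $\ell$ in these coordinates lie in $\B[[\zeta]]$.

By the formal Frobenius theorem, $\lambda^\perp$ has a first integral $u'\in\B[[\zeta]]$ with $u'(0)=0$ and $du'(0)\ne0$. Rectifying $\op{grad}u'$ over $\B$ completes it to adapted coordinates $(u',x',v')$ centered at the origin. In these the metric is a point $\theta'$ with all coordinates in $\B$. The two adapted coordinate systems differ by a formal element of $\Sym$ with coefficients in $\Rr$. So every $f\in\F$ is defined at $\theta'$, and $f=f(\theta)=f(\theta')\in\B$.
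\end{proof}

\begin{remark}\label{Ralg}
For $\X=\E$ or $\ED$, let $\A\subset\F$ be the algebra of invariants that are rational in the $2$-jet and polynomial in the higher jet variables. Generators of $\F$ also generate $\A$ in the rational-polynomial sense of \cite{KL,KS}. That is, for some $l$, every element of $\A$ is a polynomial in the iterated derivatives of the generators, with coefficients rational in the derivatives of length $\le l$.

Indeed, for large $l$ the ring of such expressions is preserved by the $\p_{z_i}$. The construction of $\theta'$ divides only by integers and by finitely many fixed elements. So for large $l$ this ring contains all coordinates of $\theta'$, and its coefficient field contains the $2$-jet of $\theta'$. Write $f\in\A$ as a quotient of polynomials $P/Q$, with $Q$ of order $\le2$. After composing $P$ and $Q$ with a generic real element of $\Gamma^k$ we have $Q(\theta')\ne0$, and then $f=P(\theta')/Q(\theta')$. We therefore state our results for $\F$.
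\end{remark}

\subsection{Facts from differential algebra}

We use three standard facts about fields of characteristic zero with commuting derivations; see \cite{Ko2} for background.

\smallskip
(D1) Elements that are linearly independent over the constants of a derivation have nonzero Wronskian. Hence they remain independent over the constants of any extension field.

\smallskip
(D2) Let $\B\subset\Rr$ be differential fields and $f\in\Rr\setminus\B$. There are two differential embeddings of $\Rr$ into a differential field $\Uu$ that agree on $\B$ and differ at $f$. Indeed, the ring $\Rr\otimes_\B\Rr$ is reduced, so some minimal prime does not contain $f\otimes1-1\otimes f$. Minimal primes are differential ideals, and $\Uu$ is the fraction field of the quotient.

\smallskip
(D3) Kolchin's primitive element theorem \cite[\S4]{Ko1}, see also \cite{P}. Let a field with $n$ commuting derivations contain $n$ elements with nonzero Jacobian. Let an extension be differentially generated by finitely many elements, each satisfying a nontrivial polynomial differential equation over this field. Then the extension is differentially generated by one element.

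\section{Normalizing and counting the invariants}\label{S3}

In this section $\X$ is $\E$ or $\ED$.

\subsection{An invariant frame of order two}\label{S31}

Put $w_i=(W_i)_v$ and $\alpha=H_v\,du+w_i\,dx^i$. Since $\op{grad}u=\p_v$, the Hessian of $u$ is $\frac12\mathcal L_{\p_v}g=du\cdot\alpha$. Thus $\alpha$ depends only on $g$ and $u$, and replacing $u$ by $C(u)$ adds $(C''/C')\,du$ to it. It follows that $\alpha|_{\lambda^\perp}$ is invariant, and so are
\[
I=g^{-1}(\alpha,\alpha)=h^{ij}w_iw_j,\qquad \Omega=d\alpha .
\]
Here $I$ is the first-order invariant of \cite{KS}.

We first define null derivations $K,L$ with $L$ tangent to $\lambda$ and $g(K,L)=1$. On $\E$ put
\begin{equation}\label{KLgen}
L=\frac{D_v}{D_vI},\qquad K=\op{grad}I-\tfrac12\,g^{-1}(dI,dI)\,L .
\end{equation}

On $\ED$ we have $D_vI=0$, and we use $\Omega$ instead. Here $\Omega(D_v,\cdot)=\kappa\,du$ with $\kappa=H_{vv}$. So the skew operator $Z\mapsto g^{-1}\Omega(Z,\cdot)$ preserves the flag $\lambda\subset\lambda^\perp$. It acts by $\kappa$ on $\lambda$, by a skew operator on the Euclidean space $\lambda^\perp/\lambda$, and by $-\kappa$ on the quotient by $\lambda^\perp$. If $\kappa\ne0$, then $-\kappa$ is a simple eigenvalue, and its eigenline is null and invariant. This line is spanned by $K_0=D_u+c^iD_i+c^vD_v$, where
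\begin{equation}\label{K0}
\begin{split}
c^i(D_iw_j-D_jw_i+\kappa h_{ij})&=D_jH_v-D_uw_j-\kappa W_j,\\
c^v&=-H-W_ic^i-\tfrac12h_{ij}c^ic^j .
\end{split}
\end{equation}
On $\ED$ put
\begin{equation}\label{KLdeg}
\tau=K_0(I),\qquad K=K_0/\tau,\qquad L=\tau D_v .
\end{equation}
The scales are fixed by the invariant conditions $K(I)=1$ and $g(K,L)=1$.

In both cases $S=\langle K,L\rangle^\perp\subset\lambda^\perp$ is Euclidean of rank $m$. Define a vector $E_1\in S$ and a skew operator $F$ on $S$ by
\[
g(E_1,Z)=\alpha(Z),\qquad g(FZ,Z')=\Omega(Z,Z')\qquad(Z,Z'\in S).
\]
Let $E_{a+1}$ be the component of $FE_a$ orthogonal to $E_1,\dots,E_a$, and let $N_a=g(E_a,E_a)$. This is the Lanczos recursion
\[
E_2=FE_1,\qquad E_{a+1}=FE_a+\frac{N_a}{N_{a-1}}E_{a-1}.
\]

Let $U\subset\X^2$ be the set where $N_1\cdots N_m\ne0$ and, in addition, $D_vI\ne0$ for $\E$, or $\kappa\tau\ne0$ for $\ED$. We shall see that $U$ is nonempty. On $U$ the derivations $K,E_1,\dots,E_m,L$ form a rational invariant frame of order two, and
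\begin{equation}\label{gframe}
g^{-1}=2KL+\sum_aN_a^{-1}E_a^2 .
\end{equation}

Let $c_{a,a+1}^1$ be the $E_1$-component of $[E_a,E_{a+1}]$. This bracket is tangent to $\lambda^\perp$, where $\alpha(L)=0$ and $\alpha(E_a)=\delta_{1a}I$. Therefore
\begin{equation}\label{norms}
N_1=I,\qquad N_{a+1}=d\alpha(E_a,E_{a+1})=-\delta_{1a}E_2(I)-I\,c^1_{a,a+1}.
\end{equation}

\subsection{The normal form}

Fix positive numbers $N_a$ and put $g_0=2\,du\,dv+\sum N_a(dx^a)^2$. Call a triple $(H,W,h)$ of homogeneous polynomials of degree $k\ge1$, with $h_v=0$, \emph{normal} if
\begin{enumerate}
\item[(N1)] $h_{ij}x^j=0$;
\item[(N2)] $x^iW_i=0$ for $v=0$;
\item[(N3)] $H=H_v=H_{x^i}=0$ and $(W_i)_{x^j}=(W_j)_{x^i}$ for $x=0$, $v=0$.
\end{enumerate}
For a field \eqref{xi}, the tensor $\mathcal L_\xi g_0$ corresponds to the triple
\begin{equation}\label{gauge}
H=b_u-c''v,\quad W_i=b_{x^i}+(a_i)_u,\quad h_{ij}=(a_i)_{x^j}+(a_j)_{x^i},
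\end{equation}
where $a_i=N_ia^i$ (no summation).

\begin{lemma}\label{Lgauge}
Each homogeneous triple of degree $k\ge1$ becomes normal after adding $\mathcal L_\xi g_0$ for exactly one homogeneous field \eqref{xi} of degree $k+1$. The coefficients of $\xi$ are linear in the triple and polynomial in the $N_a^{-1}$.
\end{lemma}

\begin{proof}
Suppose that \eqref{gauge} is normal. For the part of $a_i$ of degree $d$ in $x$, condition (N1) reads $(d-1)a_i+\p_{x^i}(a_jx^j)=0$. Contracting with $x^i$ gives $2d\,a_jx^j=0$. So this part vanishes for $d\ge2$, and $a_i=a_i^0(u)+\omega_{ij}(u)x^j$ with $\omega$ skew. Then (N2) gives $b=b^0(u)-x^i(a^0_i)'$, and (N3) gives $(b^0)'=c''=(a_i^0)''=\omega_{ij}'=0$. Thus $\xi$ is affine, and it vanishes by homogeneity.

Let $e$ be the number of monomials of degree $k+1$ in $(u,x)$. The fields $\xi$ form a space of dimension $(m+1)e+1$. The vector $h_{ij}x^j$ has no term free of $x$, and its part linear in $x$ is symmetric. So (N1) imposes at most $me-m-\binom m2$ conditions. Conditions (N2) and (N3) impose at most $e-1$ and $2+m+\binom m2$. The total is at most $(m+1)e+1$, so injectivity implies unique solvability. The linear system for $c,a_i,b$ does not involve the $N_a$, which proves the last claim.
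\end{proof}

For $k\ge2$ let $\Sigma^k$ be the set of $k$-jets at the origin, lying over $U$, such that
\[
(K,E_1,\dots,E_m,L)=(\p_u,\p_{x^1},\dots,\p_{x^m},\p_v)\quad\text{at the origin}
\]
and all Taylor components of degrees $1,\dots,k$ are normal. At such a jet $g(0)=g_0$, and normality gives, up to terms of degree three,
\begin{align*}
h_{ij}&=N_i\delta_{ij}+O(|x|^2),\\
W_i&=v\,(w_i+\tfrac12\beta_iv+P_{ij}x^j+\gamma_iu)+O(|x|^2),\\
H&=\tfrac12\kappa v^2+\eta_ix^iv+O(|x|^2).
\end{align*}
The conditions $E_a=\p_{x^a}$ are
\[
w_i=N_1\delta_{1i},\qquad P_{a+1,a}-P_{a,a+1}=N_{a+1},\qquad P_{ab}=P_{ba}\quad(b>a+1).
\]
They give $dI=2(\gamma_1du+P_{1j}dx^j+\beta_1dv)$ at the origin. The conditions on $K$ and $L$ then become
\begin{align*}
&\beta_1=\tfrac12,\quad P_{1j}=0&&\text{on }\E,\\
&\gamma_1=\tfrac12,\quad \eta_i=\gamma_i&&\text{on }\ED\ \text{(where $\beta_i=0$)}.
\end{align*}
All these equations are affine and consistent. Hence $\Sigma^k$ is a nonempty open subset of an affine space, given by $N_a>0$ and, on $\ED$, by $\kappa\ne0$. In particular $U$ is nonempty.

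\begin{theorem}\label{Tnf}
Let $n\ge3$, $k\ge2$ and $\X=\E$ or $\ED$. Every orbit in $\X^k$ lying over $U$ meets $\Sigma^k$ exactly once, and the normalizing $(k+1)$-jet is unique. Affine coordinates on $\Sigma^k$ extend to algebraically independent rational invariants. These generate $\F_k$, are regular over $U$, and separate all orbits over $U$. Moreover, $\F_1=\R(I)$ and $\F_0=\R$. Thus every $\F_k$ is purely transcendental over $\R$.
\end{theorem}

\begin{proof}
Translate the point to the origin. There is a unique linear map that takes the invariant frame to the coordinate frame. It belongs to $\Sym$, because $L\in\lambda$, $E_a\in\lambda^\perp$ and $g(K,L)=1$. After applying it we have $g(0)=g_0$.

Let $\xi$ be a homogeneous field \eqref{xi} of degree $j+1\geq2$. The element $(u+c,\,x+a,\,v/(1+c')+b)$ of $\Sym$ equals $\op{id}+\xi$ up to higher terms. It preserves the $(j-1)$-jet of $g$ and adds $\mathcal L_\xi g_0$ to the component of degree $j$. Applying Lemma \ref{Lgauge} for $j=1,\dots,k$ brings the jet to $\Sigma^k$.

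Suppose that an element of $\Gamma^k$ maps a point of $\Sigma^k$ into $\Sigma^k$. It preserves the frame, so its linear part is the identity. Its lowest nonlinear term would be a field $\xi$ with $\mathcal L_\xi g_0$ normal. By Lemma \ref{Lgauge} there is no such term, so the element is trivial.

We have obtained an invariant rational map $\nu$ onto $\Sigma^k$ that is regular over $U$ and restricts to the identity on $\Sigma^k$. Its fibers over $U$ are the orbits. The domain of $f\in\F_k$ is invariant and dense, so it meets $\Sigma^k$, and $f=(f|_{\Sigma^k})\circ\nu$. This proves the claims for $k\ge2$.

The same normalization takes a $1$-jet with $I>0$ to the jet of
\begin{equation}\label{1jet}
h=\op{diag}(I,1,\dots,1),\qquad W_i=\delta_{1i}Iv,\qquad H=0.
\end{equation}
Hence $\F_1=\R(I)$. The action on $0$-jets is transitive, so $\F_0=\R$.
\end{proof}

In particular, every orbit over $U$ has dimension $(n-1)\binom{n+k}{n-1}+k+2$, the number of parameters in a $(k+1)$-jet of $\Sym$. For generic orbits this is \cite[Theorem 3]{KS}, from which the Hilbert functions there are derived. The proof above supplies the verification of freeness that is omitted in \cite{KS}. For example, if $n=3$, then $\F_2$ is freely generated by $N_1,\gamma_1,\eta_1,\kappa,H_{xx}$ on $\E$, and by $N_1,P_{11},\kappa,H_{xx}$ on $\ED$, all evaluated on the normal form.

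\subsection{Lower bounds}

\begin{theorem}\label{Tlow}
Let $n\ge3$ and $\X=\E$ or $\ED$. All invariants of order $0$ are constant, and all invariant derivations of order $\le1$ vanish. The field $\F$ is not generated by finitely many invariants and one invariant derivation.
\end{theorem}

\begin{proof}
The first claim is part of Theorem \ref{Tnf}. For the second, consider the jet \eqref{1jet}. The boosts and null rotations
\[
(u,x,v)\mapsto(cu,x,v/c),\qquad (u,x,v)\mapsto\bigl(u,\,x+bu,\,v-h(b,x)-\tfrac12h(b,b)u\bigr)
\]
preserve $g_0$ and act trivially on $\lambda^\perp/\lambda$, so they preserve the $w_i$. A normal $1$-jet is determined by $g_0$ and the $w_i$. Hence, after the quadratic correction of Lemma \ref{Lgauge}, these maps fix the jet \eqref{1jet}. No nonzero vector is fixed by all of them. So an invariant derivation of order $\le1$ vanishes at generic $1$-jets, and therefore identically.

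Suppose now that $y_1,\dots,y_p$ and a derivation $X$ generate $\F$. Let $M_j=\R(X^iy_b:i\le j,\ b\le p)$, so that $\op{trdeg}M_j\le p(j+1)$. Put $\kappa=\Omega(L,K)\in\F_2$, which agrees with the coordinate $\kappa$ on $\Sigma^2$. Let $\nabla$ run over the invariant frame. Choose $s$ so that $M_s$ contains $\kappa$, all $\nabla y_b$, and the frame components of all $[\nabla,X]$. The identity
\[
\nabla X^jy_b=X\,\nabla X^{j-1}y_b+[\nabla,X]\,X^{j-1}y_b
\]
gives $\nabla M_j\subset M_{j+s}$ by induction. Thus the $\binom{k+2}2$ invariants $\kappa_{ab}=E_1^aK^b\kappa$ with $a+b\le k$ lie in $M_{s(k+1)}$, whose transcendence degree is $O(k)$.

However, the $\kappa_{ab}$ are algebraically independent. The invariant $\kappa_{ab}$ has order at most $a+b+2$. At a point of the normal form, add to $H$ the normal monomial $\frac12\epsilon\,(x^1)^{a'}u^{b'}v^2$ with $a'+b'=a+b$. Since $E_1=D_1$ and $K=D_u$ there, this changes $\kappa_{ab}$ by $\epsilon\,a!\,b!$ if $(a',b')=(a,b)$, and by $0$ otherwise. So the Jacobian of the $\kappa_{ab}$ with respect to these coefficients is triangular and nonsingular. This is a contradiction for large $k$.
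\end{proof}

\section{Computing the generators}\label{S4}

For $\X=\E$ or $\ED$, let $\Cc\subset\Rr$ be the field of functions annihilated by $D_v$. In both cases we recover the metric from the way the second derivation varies along $\lambda$, and then apply Lemma \ref{Lrec}.

\subsection{General Kundt spacetimes}

On $\E$ the field $\Cc$ is generated by $u,x$ and the jets of $h$. Indeed, suppose that $f$ depends on some jet variable of $H$ or $W$, and take one with the most $v$-derivatives. Then $D_vf$ depends on its $v$-derivative, so $D_vf\neq0$.

Let $L=D_v/D_vI$ and $Y=\op{grad}I$. Put $x^0=u$, and let capital indices run from $0$ to $m$. The Tresse derivatives of the system $(x^A,I)$ are $\p_A=D_A-(D_AI)L$ and $L$. By \eqref{inv}, the components $Y^A=Y(x^A)$ are
\[
Y^0=D_vI,\qquad Y^i=h^{ij}(D_jI-W_jY^0).
\]
Thus $W_i=(D_iI-h_{ij}Y^j)/Y^0$. Applying $D_v=Y^0L$ we get
\begin{equation}\label{wY}
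Y^0w_i=\p_iY^0-h_{ij}\bigl(Y^0\,LY^j-Y^j\,LY^0\bigr).
\end{equation}
Introduce indeterminates $t$ and $\mathbf T=(T^A,T^A_B,\dot T^A)$, and put
\[
\rho_i=T^0_i-h_{ij}(T^0\dot T^j-T^j\dot T^0),\qquad \Psi=h^{ij}\rho_i\rho_j-t\,(T^0)^2 .
\]

\begin{lemma}\label{Lrel}
The kernel of the homomorphism
\[
\Cc[t,\mathbf T]\to\Rr,\qquad(t,T^A,T^A_B,\dot T^A)\mapsto(I,Y^A,\p_BY^A,LY^A),
\]
is generated by $\Psi$.
\end{lemma}

\begin{proof}
By \eqref{wY}, $\Psi$ lies in the kernel. It is irreducible, being of degree one in $t$ with coprime coefficients. So it suffices to show that $Y^A,\p_BY^A,LY^A$ are algebraically independent over $\Cc$, since the kernel is then a prime of height one.

Fix any $h(u,x)$, any point $(u,x)$, and real values of $\mathbf T$ with $T^0\ne0$ and $\rho\ne0$. We realize these values by a metric. Put $t_0=|\rho|_h^2/(T^0)^2>0$. Choose a function $Y^0(u,x,t)$ with the prescribed $1$-jet at $(u,x,t_0)$. Choose functions $\tilde w_i(u,x,t)$ with $|\tilde w|_h^2=t$ and with $\tilde w_i=\rho_i/T^0$ at that point. With $L=\p_t$ and $\tilde w$ in place of $w$, equation \eqref{wY} is a system of ordinary differential equations for the $Y^j$. Solve it with initial data at $t=t_0$ having the prescribed values and $(u,x)$-derivatives. The $t$-derivatives then also take the prescribed values.

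Now pass to the coordinate $v=\int dt/Y^0$, so that $t_v=Y^0$, and put $W_i=(t_{x^i}-h_{ij}Y^j)/Y^0$ and $H=0$. The computation leading to \eqref{wY} gives $(W_i)_v=\tilde w_i$. Hence this metric has $I=t$, and $\op{grad}I$ has the components $Y^A$. So an open set of values of $\mathbf T$ occurs for every $h$, which proves the independence.
\end{proof}

\begin{theorem}\label{Tgen}
For every $n\ge3$, the field of rational differential invariants of general Kundt spacetimes is generated by the invariant and the two derivations
\[
I=h^{ij}(W_i)_v(W_j)_v,\qquad L=\frac{D_v}{D_vI},\qquad Y=\op{grad}I .
\]
\end{theorem}

\begin{proof}
Let $\B$ be the field that they generate. We first show that $\B$ is closed.

By \eqref{inv}, $YI$ equals $-2H(D_vI)^2$ plus terms free of $H$, while $I$ and $L$ do not involve $H$. So by a choice of $H$ we can make $YI$ any function of $(u,x,I)$. For $YI=u+x^1I+x^2I^2+\dots+x^mI^m$, the functions $I$ and $L^jYI$, $0\le j\le m$, are independent. Hence these $n$ elements $z_1,\dots,z_n$ of $\B$ are horizontally independent.

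Modulo $L$ we have $\op{ad}_L^jY=(L^jY^A)\p_A$. By Lemma \ref{Lrel} the $Y^A$ are linearly independent over $\Cc$, so their Wronskian is nonzero. Thus $L$ and $\op{ad}_L^jY$, $0\le j\le m$, form a frame, and $\B$ is closed.

By Lemma \ref{Lrec} it remains to show that $g^{-1}(dz_i,dz_j)\in\B$. We use (D2) for the derivations $\p_{z_i}$. Take two embeddings of $\Rr$ into a differential field $\Uu$ that agree on $\B$. Identify $\Rr$ with its first image, and mark the second images by primes. Then $I'=I$, $L'=L$ and $Y'=Y$, and we must prove that $g'=g$.

Let $\Cc_\Uu$ be the field of $L$-constants of $\Uu$. It contains $x'^A$ and $h'_{ij}$, and it is preserved by the $\p_A$, which commute with $L$. With $M^A_B=\p_Bx'^A\in\Cc_\Uu$ we have
\[
dx'^A=M^A_B\,dx^B,\qquad Y(x'^A)=M^A_BY^B,\qquad\p'_A=(M^{-1})^B_A\,\p_B .
\]
Substituting these into the primed copy of the relation $\Psi=0$ gives a relation among $I,Y^A,\p_BY^A,LY^A$. It is given by a polynomial $\Psi'\in\Cc_\Uu[t,\mathbf T]$ of degree at most $4$, of the form
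\[
\Psi'=h'^{ij}\rho'_i\rho'_j-t\,(M^0_AT^A)^2,\qquad \rho_i'=(M^{-1})^B_iM^0_A\,T^A_B+\dots,
\]
where the dots contain neither $t$ nor any $T^A_B$. By (D1), Lemma \ref{Lrel} remains true over $\Cc_\Uu$. As $\Psi$ has degree $4$, we get $\Psi'=\mu\Psi$ with $\mu\in\Cc_\Uu$.

Comparing the coefficients of $t$ gives $M^0_i=0$ for $i\geq1$ and $\mu=(M^0_0)^2$. This is nonzero, since $M$ is invertible. Comparing the terms quadratic in the $T^0_B$ then gives
\[
h'^{ij}(M^{-1})^B_i(M^{-1})^C_j\,T^0_BT^0_C=h^{ij}T^0_iT^0_j .
\]
By \eqref{inv} this says that $g'^{-1}(dx^B,dx^C)=g^{-1}(dx^B,dx^C)$ for all $B,C$. Moreover, $g'^{-1}(dI,\cdot)=Y=g^{-1}(dI,\cdot)$. Since $dx^A,dI$ form a coframe, $g'=g$.
\end{proof}

\subsection{Degenerate Kundt spacetimes}

On $\ED$ write
\[
W_i=w_iv+W_i^0,\qquad H=\tfrac12\kappa v^2+H^1v+H^0 .
\]
Then $\Rr=\Cc(v)$, where $\Cc$ is freely generated by $u,x$ and the $(u,x)$-jets of $h,w,W^0,\kappa,H^1,H^0$. We use the frame $K,E_a,L$ of Section \ref{S31} and the second-order invariant
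\[
J=\op{Ric}(K,K).
\]

\begin{lemma}\label{Ldeg}
On $\ED$ the following hold.
\begin{enumerate}
\item $\tau=\tau_0+\tau_1v$ with $\tau_i\in\Cc$ and $\tau_1\ne0$.
\item $J=J_0+J_1\tau^{-1}+J_2\tau^{-2}$ with $J_i\in\Cc$ and $J_1J_2\ne0$.
\item $E_a(I)\in\Cc$ for all $a$, and $E_m(I)\ne0$.
\item Let $r=q/\tau$ with $0\ne q\in\Cc$. In the coordinates $(u,x,r)$, the components of $K$ and $E_a$ are polynomials in $r$ over $\Cc$ of degree at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{K0}, $c^i$ and $c^v$ are polynomials in $v$ of degree at most $1$ and $2$. The coefficient $c_1^i$ of $v$ in $c^i$ solves
\[
c_1^i(D_iw_j-D_jw_i+\kappa h_{ij})=D_j\kappa-\kappa w_j .
\]
Since $I\in\Cc$, we get $\tau_1=c_1^iD_iI$. This depends nontrivially on the variables $D_j\kappa$.

(2) Give weight $1$ to a lower index $u$ and to an upper index $v$, weight $-1$ to a lower $v$ and to an upper $u$, and weight $0$ to the other indices. Each component of $g$ and $g^{-1}$ is a polynomial in $v$ whose degree is at most the total weight of its indices. This property survives differentiation, products and contractions, so it holds for $\op{Ric}$. For $K_0$ the degrees exceed the weights by at most one. Hence $\tau^2J=\op{Ric}(K_0,K_0)$ has degree at most $2$ in $v$, and so in $\tau$.

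The derivatives $D_iD_jH$ enter the Ricci tensor only through the term $-h^{ij}D_iD_jH$ of $\op{Ric}_{uu}$. The derivation $K_0$ and the function $\tau$ contain no second derivatives of $H^0$ or $H^1$. Substituting $v=(\tau-\tau_0)/\tau_1$, we see that $J_1$ contains the term $-h^{ij}D_iD_jH^1/\tau_1$ and $J_2$ contains the term $-h^{ij}D_iD_jH^0$. Neither term can cancel.

(3) The metric, the covector and the skew operator induced on $\lambda^\perp/\lambda$ by $g,\alpha,\Omega$ do not depend on $v$. Hence
\[
E_a=E_a^i\bigl(D_i-(W_i+h_{ij}c^j)D_v\bigr),\qquad E_a^i\in\Cc,
\]
and $E_a(I)\in\Cc$. On $\Sigma^2$ we have $E_m(I)=2P_{1m}$, and the symmetric part of $P$ is unconstrained.

(4) The $u$- and $x$-components have degree at most $1$ in $r$. For $Z=K_0$ or $Z=E_a$ we have $Z(r)=Z(q)/\tau-q\,Z(\tau)/\tau^2$. Here $Z(q)$ and $Z(\tau)$ are polynomials in $\tau$ of degree at most $1$ and $2$. So $Z(r)$ is a polynomial of degree at most $2$ in $r$. Passing from $K_0$ to $K$ raises the degree by one.
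\end{proof}

By (2) and (4), the frame can be stored as the digits of one derivation written in the base $J^2$.

\begin{theorem}\label{Tdeg}
For every $n\ge3$, the field of rational differential invariants of degenerate Kundt spacetimes is generated by the invariant $I$ and the two second-order derivations
\[
L=\tau D_v,\qquad Y=JK+J^3E_1+J^5E_2+\dots+J^{2m+1}E_m .
\]
\end{theorem}

\begin{proof}
Let $\B$ be the field that they generate. It contains
\[
f=Y(I)=J+\sum_{a=1}^mE_a(I)\,J^{2a+1}.
\]

\emph{Step 1: a coordinate along $\lambda$.} By Lemma \ref{Ldeg}, $f$ is a polynomial in $\tau^{-1}$ over $\Cc$ of degree $e=4m+2$, and its two highest coefficients are nonzero. Write $f=\sum_{j\in\mathcal S}f_j$ with $0\ne f_j\in\Cc\,\tau^{-j}$. We have $Lf_j=\mu_jf_j$ with $\mu_j=-j\tau_1\in\Cc$, and so
\[
L^kf=\sum_{j\in\mathcal S}\mu_j^kf_j\in\B\qquad(k\ge0).
\]
This sequence satisfies the linear recurrence with characteristic polynomial $\prod_{j\in\mathcal S}(T-\mu_j)$. Its Hankel determinant is
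\[
\det\bigl(L^{k+l}f\bigr)_{0\le k,l<|\mathcal S|}=\prod_jf_j\prod_{i<j}(\mu_i-\mu_j)^2\ne0,
\]
so the coefficients of the recurrence lie in $\B$. In particular $\sum\mu_j\in\B$, which gives $\tau_1\in\B$. Solving a Vandermonde system now gives $f_j\in\B$ for all $j$. Thus $r=f_e/f_{e-1}\in\B$, and $r$ is a nonzero $\Cc$-multiple of $\tau^{-1}$.

The derivation $\p_r=L/L(r)$ of the coordinate system $(u,x,r)$ preserves $\B$. If an element of $\Cc[r]$ lies in $\B$, then so do its coefficients. To see this, apply a power of $\p_r$ to get the leading coefficient, subtract the leading term, and repeat. The same argument with $\op{ad}_{\p_r}$ shows that if a derivation with components in $\Cc[r]$ preserves $\B$, then so do its coefficients with respect to $r$. Consequently, under division with remainder by a polynomial in $\B\cap\Cc[r]$, the quotient and the remainder again lie in $\B$, or again preserve $\B$.

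\emph{Step 2: $J\in\B$.} Let $\hat J=r^2+b_1r+b_0$ be the monic polynomial proportional to $J$ over $\Cc$. Up to terms of degree at most $e-4$, the polynomial $f$ is a nonzero $\Cc$-multiple of
\[
\hat J^{2m+1}=r^e+(2m+1)b_1r^{e-1}+(2m+1)(b_0+mb_1^2)\,r^{e-2}+\dots
\]
Hence $b_1,b_0\in\B$, and $\hat J\in\B$. The remainder of $f$ on division by $\hat J^2$ is $J$, so $J\in\B$.

\emph{Step 3: the frame preserves $\B$.} The derivation
\[
Y/J=K+J^2E_1+\dots+J^{2m}E_m
\]
preserves $\B$. The polynomial $J^2$ has degree $4$ in $r$, while $K$ and the $E_a$ have degree at most $3$. So $K,E_1,\dots,E_m$ are the successive remainders on division by $J^2$, and they preserve $\B$.

\emph{Step 4: the metric.} The invariants $E_1^jI$, $0\le j\le m$, lie in $\B\cap\Cc$, and on $\Cc$ the derivation $E_1$ acts as $h^{ij}w_jD_i$. For a positive function $\phi(u,x)$ take
\[
h=\phi\,(dx^1)^2+\sum_{a>1}(dx^a)^2,\qquad w_i\,dx^i=\phi\,dx^1 .
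\]
Then $E_1^jI=\p_{x^1}^j\phi$. These functions are independent at the origin for $\phi=1+u+\sum_{a>1}x^a(x^1)^{a-1}+(x^1)^{m+1}$. Hence the $E_1^jI$ together with $r$ are horizontally independent, and $\B$ is closed.

The structure functions of the frame therefore lie in $\B$, and by \eqref{norms} so do all $N_a$. By \eqref{gframe} the hypotheses of Lemma \ref{Lrec} hold, and $\B=\F$.
\end{proof}

\subsection{Subclasses of Kundt spacetimes}

The generators above may be undefined on a special class. For instance, the frame of Section \ref{S31} does not exist where $I$ is constant. The number of generators nevertheless stays the same, provided that invariants can serve as coordinates on the generic member of the class.

\begin{theorem}\label{Tsub}
Let $\X$ be any class of Kundt spacetimes that has $n$ horizontally independent invariants, and let $z_1$ be any invariant of $\X$ with $dz_1\ne0$. Then the field $\F$ of $\X$ is generated by $z_1$ and two invariant derivations.
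\end{theorem}

\begin{proof}
Complete $z_1$ to horizontally independent invariants $z_1,\dots,z_n$, and write $\p_i=\p_{z_i}$. For some $i$ we have $D_vz_i\ne0$, and then $\ell=D_v/D_vz_i$ is invariant. By Lemma \ref{Lrec}, the finitely many elements $g^{-1}(dz_i,dz_j)$ and $\ell(z_j)$ generate $\F$ over $\R(z)$ as a differential field.

Any $n$ invariants are differentially dependent. Indeed, their derivatives of order at most $k$ are $n\binom{n+k}n$ functions on $\X^{k+k_0}$ for a fixed $k_0$, whereas
\[
\dim\X^{k+k_0}\le\dim\E^{k+k_0}=(n-1)\frac{k^n}{n!}+O(k^{n-1}).
\]
Choose among the generators a maximal subset $a_1,\dots,a_d$ that is differentially independent over $\R(z)$. Then $d\le n-1$. By (D3) there is $b\in\F$ such that $z,a_1,\dots,a_d,b$ generate $\F$ under the $\p_i$. For $\epsilon\in\R$ put
\[
X=\p_n+\epsilon\sum_{i=1}^da_i\p_i,\qquad Y=z_2\p_1+\dots+z_n\p_{n-1}+b\,\p_n .
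\]
For $j>1$ we have $[\p_j,Y]=\p_{j-1}+(\p_jb)\p_n$. So for $\epsilon=0$ the derivations $\op{ad}_Y^jX$, $0\le j<n$, have a nonsingular triangular matrix. Their determinant is polynomial in $\epsilon$, so they are independent for some $\epsilon\ne0$.

The field generated by $z_1$ under $X$ and $Y$ contains $z_i=Y^{i-1}z_1$, $b=Yz_n$ and $a_i=Xz_i/\epsilon$. It is closed, hence preserved by the $\p_i$, and so it equals $\F$.
\end{proof}

\section{Conclusion}

For general and for degenerate Kundt spacetimes of any dimension $n\ge3$, the rational differential invariants can be generated by $p$ invariants and $q$ invariant derivations if and only if $p\ge1$ and $q\ge2$. The minimum is attained with the least possible orders, one for the invariant and two for the derivations. By Remark \ref{Ralg}, the same generators serve for the rational-polynomial algebra.

Theorem \ref{Tnf} complements this description. It gives invariants without algebraic relations, and it decides equivalence for all jets over $U$, with no further genericity condition in higher order.

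Two questions are left open. We have not determined a minimal system of differential syzygies for the generators. Also, the derivations in Theorem \ref{Tsub} depend on a primitive element, and we give no bound on their order for particular subclasses, such as vacuum Kundt metrics.

\appendix
\section{Classes that need more generators}

The next statement shows that neither the Kundt condition nor the independence hypothesis can be removed from Theorem \ref{Tsub}.

\begin{proposition}\label{Pall}
One invariant and two invariant derivations do not generate the field of rational differential invariants of all metrics of a given signature in dimension $d\ge4$. For $n\ge6$ the same holds for the smallest class of Kundt spacetimes that contains all products $2\,du\,dv+h_{ij}(x)\,dx^idx^j$.
\end{proposition}

\begin{proof}
Let $\F$ be the field of invariants of all metrics. It contains $d$ horizontally independent elements \cite{LY,Kr1}. Suppose that $z_1,X,Y$ generate $\F$. Starting from $z_1$, keep adjoining elements of the form $Xz_j$ or $Yz_j$ as long as the differentials remain independent. This ends with a list $z_1,\dots,z_s$ such that the span $V$ of the $dz_j$ contains all $d(Xz_j)$ and $d(Yz_j)$.

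If $df=\sum f_j\,dz_j$, then $\sum df_j\wedge dz_j=0$, so $df_j\in V$. As $Xf=\sum f_j\,Xz_j$, and likewise for $Y$, the field $\{f:df\in V\}$ is preserved by $X$ and $Y$. Hence it is all of $\F$, and $s=d$.

Among the $2d$ components $Xz_j$ and $Yz_j$, there are $d-1$ equal to $z_2,\dots,z_d$. So $\F$ is generated under the $\p_{z_j}$ by $z$ and $d+1$ further elements. As in the proof of Lemma \ref{Lrec}, $\F_k$ lies in the field generated by the $z$-derivatives of order at most $k$ of the $g^{-1}(dz_i,dz_j)$. Therefore, for a fixed $k_0$,
\[
\op{trdeg}\F_k\le d+(d+1)\binom{d+k+k_0}d .
\]
By Rosenlicht's theorem, $\op{trdeg}\F_k$ is the codimension of a generic orbit, so
\[
\op{trdeg}\F_k\ge\binom{d+1}2\binom{d+k}d-d\binom{d+k+1}d .
\]
Letting $k\to\infty$ gives $\binom d2\le d+1$, which is false for $d\ge4$.

For the class of products, restriction to the product metrics identifies its field of invariants with that of the Riemannian metrics $h$ in dimension $d=n-2$. An invariant derivation $X$ acts on this field as $\sum_{j\le d}X(z_j)\p_{z_j}$, where the $z_j$ are horizontally independent invariants of $h$. So the second claim follows from the first.
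\end{proof}

\end{document}
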